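\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,array,enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\psh}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{Template estimation with diffeomorphisms:\\ regularised Fr\'echet means are not consistent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
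An anatomical atlas is usually computed by minimising a cost of diffeomorphic registration, in which large deformations are penalised. The action is not isometric, and this estimator was known to be inconsistent only for large noise. We prove that it is inconsistent at every noise level and for every weight of the penalty, both for templates with edges and for generic smooth templates. We then quantify the bias for images of $N^d$ pixels, $d\geq 2$, with noise variance $\sigma^2$. For Sobolev metrics of any order there is a threshold at a weight of order $\sigma^2/\log^2N$. Far below it, and in particular for the weight given by the Gaussian likelihood, the registered atlas is as distant from the orbit of the template as one raw observation. The smallest worst-case bias that any weight achieves is of exact order $1/\log N$. In contrast, a Gaussian kernel or a hard bound on the deformations allows a bias which decreases as a power of $N$.
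\end{abstract}
\newpage
\tableofcontents

\section{Introduction}

In the deformable template model~\cite{GM}, the image of each subject is a random deformation of a common template, corrupted by noise. The template is commonly estimated by the image which can be registered to the subjects at the least average cost~\cite{JDJG,ZSF}. This image is called an atlas. In the framework of large deformation diffeomorphic metric mapping (LDDMM)~\cite{Tr,DGM,BMTY}, the cost is the squared $L^2$ residual plus $\lambda$ times the squared geodesic distance from the deformation to the identity. The atlas is therefore a regularised version of the Fr\'echet mean in a quotient space.

Devilliers, Allassonni\`ere, Trouv\'e and Pennec~\cite{DATP} showed that the Fr\'echet mean is generally inconsistent when a group acts isometrically on a Hilbert space. Diffeomorphisms do not act isometrically on images, and the conclusion of~\cite{DATP} leaves three questions about this case.
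\begin{enumerate}
\item Does the inconsistency always persist?
\item What is the size of the consistency bias?
\item Can the regularisation make the bias small enough for the atlas to be trusted?
\end{enumerate}

The problem goes back to Allassonni\`ere, Amit and Trouv\'e~\cite{AAT}, who observed that a noisy step function is badly recovered. Bigot and Charlier~\cite{BC} gave lower bounds for randomly shifted curves. Miolane, Holmes and Pennec~\cite{MHP1} computed the bias at small noise for isometric actions in finite dimension, and proposed in~\cite{MHP2} a method to map and control it on brain images. The work closest to ours is~\cite{DATP2}. It proves inconsistency for non-isometric linear actions, also with a regularisation term, provided that the noise level is large enough. We know of no earlier proof of inconsistency for the LDDMM atlas at small noise, and of no earlier determination of the order of its bias.

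We give the following answers.
\begin{enumerate}
\item Take any noise level, any weight $\lambda$ and a continuous noise with full support. If the template has an edge, then under a mild condition no atlas is a deformation of the template (Theorem~\ref{th:edge}). The same holds for a generic template of class $C^k$, $0\le k\le\infty$, if the noise and the kernel are smooth enough (Theorem~\ref{th:generic}). Some exceptions have to be allowed (Proposition~\ref{prop:constant}).
\item Take images of $N^d$ pixels with $d\ge2$, a noise of variance $\sigma^2$ in each pixel, and a Sobolev metric of any order. If $\lambda\log^2N\to0$, then for every template the registered atlas reproduces all the noise, and its bias is asymptotically that of a single observation (Theorem~\ref{th:weak}). The worst-case bias is of order $\sigma$ for $\lambda\le c\sigma^2/\log^2N$, and of order $\min(1,\sqrt\lambda)$ for $\lambda\geq C\sigma^2/\log^2N$ (Theorem~\ref{th:best}).
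\item For these metrics, the best choice of $\lambda$ leaves a worst-case bias of exact order $1/\log N$, even with infinitely many subjects (Theorem~\ref{th:best}). With a Gaussian kernel, or with a hard bound on the deformations, the bias can be made polynomially small (Theorem~\ref{th:upper}).
\end{enumerate}

The logarithm is unexpected. A velocity field which moves each pixel independently by its own width has an $H^s$ norm of order $N^{s-1}$, which suggests that a polynomially small weight prevents overfitting. We show however that a geodesic distance of order $\log N$ suffices to send the bulk of every pixel to an arbitrarily prescribed place (Theorem~\ref{th:geometry}). That diffeomorphisms and flows approximate general maps in $L^p$ is known~\cite{BG,LLS}, and the time needed for such approximations is studied in~\cite{CLLS}. Our construction borrows two ideas. Jerrard and Maor~\cite{JM} squeeze, transport and expand in order to show that the geodesic distance vanishes for metrics of order less than one. Moving boxes one coordinate at a time is usual in the control of neural differential equations~\cite{LLS,RZ}.

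Section~\ref{sec:def} introduces the model. Section~\ref{sec:any} proves inconsistency for an arbitrary regularisation, by a maximum principle. Section~\ref{sec:weak} contains the geometric construction and its consequences for an arbitrary template. Section~\ref{sec:bias} gives the matching bounds on the bias. Three proofs are postponed to the appendix.

\section{Definitions and generative model}
\label{sec:def}

The top space is $M=L^2(\T^d)$, with norm $\|\cdot\|$. We identify $\T^d=\R^d/\Z^d$ with $[-\frac12,\frac12)^d$. The letters $c$ and $C$ denote positive constants which may change from line to line.

Let $V$ be a Hilbert space of vector fields on $\T^d$. We always assume that $V$ contains the constant fields and is continuously embedded in $C^{1,\alpha}$ for some $\alpha\in(0,1)$. Two families are used in practice.
\begin{enumerate}
\item $V$ has \emph{finite order} if it contains all smooth fields and $\|v\|_V\le C\|v\|_{C^l}$ for some integer $l$. This is the case of $H^s$ for every $s>d/2+1$.
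\item $V$ is \emph{analytic} if its fields extend holomorphically to a fixed strip around $\R^d$, on which they are bounded by $C\|v\|_V$. This is the case of the space defined by a periodised Gaussian kernel.
\end{enumerate}

Let $G$ be the set of flows at time $1$ of the velocities $v\in L^2([0,1],V)$. The geodesic distance $|\phi|$ from $\phi\in G$ to the identity is the least norm of a velocity which generates $\phi$. We write $G_r=\{\phi:|\phi|\le r\}$ and $J_\phi=\det D\phi$, and $\phi-\id$ is the displacement along a minimising path. We use the following standard facts~\cite{Tr,DGM,Yo}.
\begin{enumerate}
\item[(G1)] $G$ is a group, $|\phi^{-1}|=|\phi|$ and $|\phi\psi|\le|\phi|+|\psi|$.
\item[(G2)] $e^{-C|\phi|}\le J_\phi\le e^{C|\phi|}$ and $\|\phi-\id\|_{C^{1,\alpha}}\le C|\phi|e^{C|\phi|}$. The last bound also holds in $C^k$ if $V$ embeds in $C^k$.
\item[(G3)] $G_r$ is compact for the $C^1$ topology.
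\end{enumerate}
Here (G2) comes from Gr\"onwall's lemma. (G3) follows from (G2) and from the fact that weakly convergent velocities have uniformly convergent flows.

The group acts by $\phi\cdot m=m\circ\phi^{-1}$, and $[m]$ denotes the orbit of $m$. A change of variables gives
\begin{equation}\label{eq:adjoint}
\psh{\phi\cdot m}{f}=\psh{m}{J_\phi\,f\circ\phi},\qquad \|\phi\cdot m\|^2=\int J_\phi\, m^2 .
\end{equation}

In \textbf{the generative model}, a bounded template $t_0$ is deformed by a random $\Phi\in G$, and an independent noise is added at a level $\sigma>0$:
\begin{equation}\label{eq:model}
Y=\mu+\sigma\epsilon,\qquad \mu=\Phi\cdot t_0 .
\end{equation}
From Section~\ref{sec:weak} on, the image is moreover discretised into pixels. For a weight $\lambda>0$, the registration cost and the \emph{regularised variance} are
\begin{equation}\label{eq:F}
\rho(m,y)^2=\inf_{\phi\in G}\left(\|\phi\cdot m-y\|^2+\lambda|\phi|^2\right),\qquad F(m)=\E\left(\rho(m,Y)^2\right).
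\end{equation}
A minimiser $\phi$ in~\eqref{eq:F} is an \emph{optimal registration} of $m$ to $y$. Comparing it with the identity gives
\begin{equation}\label{eq:apriori}
\sqrt\lambda\,|\phi|\le\|m-y\|.
\end{equation}
A minimiser of $F$ on $M$ is a \emph{Fr\'echet mean}. It is the atlas of an infinite population. The next lemma is proved in Appendix~\ref{app:exist}.

\begin{lemma}\label{lem:exist}
Optimal registrations exist, and for fixed $m$ they can be chosen as a Borel function of $y$. If $m_i\to m$ and $y_i\to y$ in $M$, then any optimal registrations of $m_i$ to $y_i$ have a subsequence which converges in $C^1$ to an optimal registration of $m$ to $y$. If $\E\|Y\|^2<\infty$, a Fr\'echet mean exists.
\end{lemma}

Given $m$, we denote by $\hat\phi$ any such Borel choice evaluated at $Y$, and by $\hat\mu=\hat\phi\cdot m$ the registered atlas. We use the following vocabulary.
\begin{enumerate}
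\item The estimation is \emph{inconsistent} if no Fr\'echet mean belongs to $[t_0]$. Since $F$ is not invariant, this says more than that $t_0$ is not a minimiser.
\item The \emph{consistency bias} of a Fr\'echet mean $m$ is
\[
CB=\left(\E\,\dist(\hat\mu,[t_0])^2\right)^{1/2},
\]
where $\dist$ is the $L^2$ distance. For an isometric action this formula gives the quotient distance between $[m]$ and $[t_0]$, which is the bias of~\cite{DATP}.
\item The uniform norm is invariant under $G$. It defines the quotient pseudo-distance $d_\infty([m],[t_0])=\inf_{\psi\in G}\|m-\psi\cdot t_0\|_\infty$.
\end{enumerate}
We have $CB\le d_\infty([m],[t_0])$ and $CB^2\le\E\|\hat\mu-\mu\|^2$. Thus $CB$ is the most lenient of these three measures of error. Our upper bounds will be proved for $\E\|\hat\mu-\mu\|^2$.

\section{Inconsistency for any regularisation and any noise level}
\label{sec:any}

In this section $d\ge1$, $\sigma>0$ and $\lambda>0$ are arbitrary, and constants may depend on the whole model. We make one assumption on the noise in~\eqref{eq:model}.
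\begin{enumerate}
\item[(N)] $\epsilon$ is a random continuous function, $\E e^{a\|\epsilon\|_\infty}<\infty$ for all $a$, and the support of its law in $M$ is all of $M$.
\end{enumerate}
By Fernique's theorem, (N) holds for every Gaussian field with continuous paths and injective covariance operator.

\subsection{Presence of inconsistency when the template has an edge}

For a bounded image $f$, define the oscillation at $x$ by
\[
\osc(f,x)=\lim_{r\to0}\Big(\esssup_{B(x,r)}f-\essinf_{B(x,r)}f\Big).
\]
It is upper semicontinuous in $x$. Its maximum $\omega(f)$, the largest jump of $f$, is therefore attained on a non-empty compact set $\Gamma(f)$. Clearly $\omega(\phi\cdot f)=\omega(f)$ and $\Gamma(\phi\cdot f)=\phi(\Gamma(f))$.

We call $x$ a \emph{regular edge point} of $f$, with unit normal $n$, if near $x$ there are a $C^1$ function $\zeta$ and continuous functions $f^\pm$ such that $\zeta(x)=0$, $\nabla\zeta(x)=n$, $f^+(x)>f^-(x)$, and $f=f^\pm$ almost everywhere on $\{\pm\zeta>0\}$. The action of $G$ maps such points to such points.

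\begin{theorem}\label{th:edge}
Assume (N) and $\omega(t_0)>0$. Each of the following conditions implies that the estimation is inconsistent.
\begin{enumerate}[(a)]
\item $\Prob\big(x\in\Phi(\Gamma(t_0))\big)<1$ for every $x\in\T^d$.
\item Every point of $\Gamma(t_0)$ is a regular edge point of $t_0$.
\end{enumerate}
Under (a), every Fr\'echet mean $m$ satisfies $\omega(m)<\omega(t_0)$, so that $d_\infty([m],[t_0])\geq\frac12(\omega(t_0)-\omega(m))>0$.
\end{theorem}

Condition (a) only says that the strongest edges move from one subject to another. Condition (b) allows any law of $\Phi$, even $\Phi=\id$. It covers step functions, and images which are continuous up to the boundary on each side of a closed $C^1$ hypersurface.

The proof starts from the fact that an atlas is a weighted mean of the registered observations.

\begin{lemma}\label{lem:fixed}
Let $m$ be a Fr\'echet mean and $w(x)=J_{\hat\phi}(x)/\E J_{\hat\phi}(x)$. Then, almost everywhere,
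\begin{equation}\label{eq:fixed}
m=\E\big(w\;\mu\circ\hat\phi\big)+\sigma\,\E\big(w\;\epsilon\circ\hat\phi\big).
\end{equation}
The last term is a continuous function, and $x\mapsto w(x)$ is continuous with values in $L^1(\Prob)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:apriori}, $|\hat\phi|\le C(1+\|\epsilon\|_\infty)$. By (G2) and (N), $(1+\|\epsilon\|_\infty)\|J_{\hat\phi}\|_\infty$ is integrable and $\E J_{\hat\phi}\ge c$. Dominated convergence gives the two continuity statements. Now keep $\hat\phi$ fixed and consider the quadratic functional
\[
m'\mapsto\E\int J_{\hat\phi}\,(m'-Y\circ\hat\phi)^2+\lambda\E|\hat\phi|^2 .
\]
It is at least $F(m')$, and it equals $F(m)$ at $m$. So $m$ minimises it, which is~\eqref{eq:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:edge}]
Let $m$ be a Fr\'echet mean, which is bounded by~\eqref{eq:fixed}, and let $\omega=\omega(t_0)$. Fix $x$. By Lemma~\ref{lem:fixed}, uniformly for almost all $x'\in B(x,r)$ as $r\to0$,
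\begin{equation}\label{eq:frozen}
m(x')=\E\big(w(x)\,\mu(\hat\phi(x'))\big)+\text{constant}+o(1).
\end{equation}
By Fubini's theorem, the essential supremum of an expectation is at most the expectation of the essential supremum. Dominated convergence then gives
\[
\osc(m,x)\le\E\big(w(x)\osc(\mu,\hat\phi(x))\big)\le\omega .
\]
Suppose that $\osc(m,x)=\omega$. Since $w(x)>0$ and $\E w(x)=1$, this forces
\begin{equation}\label{eq:locked}
\hat\phi(x)\in\Gamma(\mu)\quad\text{almost surely.}
\end{equation}
For almost every value of $\Phi$, \eqref{eq:locked} holds for almost every $\epsilon$, hence for all $Y$ in a dense subset of $M$. Let $Y$ tend to $m$ in this subset. Then $\hat\phi(x)\to x$ by~\eqref{eq:apriori}. As $\Gamma(\mu)$ is closed, we obtain $x\in\Gamma(\mu)=\Phi(\Gamma(t_0))$ almost surely.

Under (a) this is impossible. So $\osc(m,x)<\omega$ for every $x$, and $\omega(m)<\omega$. The bound on $d_\infty$ follows from $|\omega(f)-\omega(g)|\le2\|f-g\|_\infty$.

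Assume now (b), and suppose that $m\in[t_0]$. Choose $x\in\Gamma(m)$, so that~\eqref{eq:locked} holds. This is a regular edge point of $m$, with a defining function $\zeta$ and a normal $n$.

\emph{The registration also matches the normals.} By~\eqref{eq:locked} and (b), $x$ is almost surely a regular edge point of $\mu\circ\hat\phi$, with jump $\omega$. Let $\vartheta\in[0,\pi]$ be the angle between its normal and $n$. Split $B(x,r)$ in two halves by the hyperplane orthogonal to $n$, and take the difference of the averages over the two halves. As $r\to0$, this difference tends to $\omega$ for $m$ and to $\omega(1-2\vartheta/\pi)$ for $\mu\circ\hat\phi$. By~\eqref{eq:frozen}, $\E(w(x)\vartheta)=0$. Hence $\vartheta=0$ almost surely.

\emph{The edge cannot follow a small translation.} Fix a value of $\Phi$ such that $x\in\Gamma(\mu)$, and such that~\eqref{eq:locked} and $\vartheta=0$ hold for $Y$ in a dense set. For small $h>0$, let $\tau_h$ be the translation by $hn$, so that $|\tau_h|\le Ch$. Choose $y_h$ in the dense set with $\|y_h-\tau_h\cdot m\|\le h$, and let $\phi_h$ be the corresponding registration. Comparing $\phi_h$ with $\tau_h$ in~\eqref{eq:F} gives
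\begin{equation}\label{eq:close}
|\phi_h|\le Ch,\qquad\|\phi_h\cdot m-\tau_h\cdot m\|\le Ch .
\end{equation}
Let $\zeta_\mu$ be a defining function of the edge of $\mu$ at $x$. For small $h$ we have $\zeta_\mu(\phi_h(x))=0$, and $\nabla(\zeta_\mu\circ\phi_h)(x)$ is a positive multiple of $n$. Letting $h\to0$ shows that $\nabla\zeta_\mu(x)=n$. Since $\phi_h(x)-x=O(h)$, we deduce that $(\phi_h(x)-x)\cdot n=o(h)$.

\emph{Contradiction.} Put $\chi_h=\tau_h^{-1}\phi_h$. Then $\|\chi_h-\id\|_{C^1}\le Ch$ and $(\chi_h(x)-x)\cdot n=-h+o(h)$. Hence, for a fixed small $r$ and all small $h$, we have $\zeta\circ\chi_h\le\zeta-h/2$ on $B(x,r)$. The set $B(x,r)\cap\{0<\zeta<h/2\}$ has measure at least $ch$, and $\chi_h$ sends it across the edge. If $r$ is small enough, $|m-m\circ\chi_h|\geq\omega/2$ almost everywhere on this set. Thus $\|m-m\circ\chi_h\|^2\geq ch$. But~\eqref{eq:close} and a change of variables give $\|m-m\circ\chi_h\|^2\le Ch^2$. This is absurd for small $h$.
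\end{proof}

\begin{remark}
The minimality of $m$ was used only through~\eqref{eq:fixed}. The theorem therefore applies to every fixed point of the max-max algorithm~\cite{AAT}, which alternates optimal registration and averaging.
\end{remark}

\subsection{Presence of inconsistency for generic smooth templates}

\begin{theorem}\label{th:generic}
Let $k\geq0$ be an integer. Assume (N), that $V$ embeds in $C^{k+2}$, and that $|\Phi|$ and $\|\epsilon\|_{C^{k+1}}$ have finite exponential moments of all orders. Then the estimation is inconsistent for all $t_0$ in a dense $G_\delta$ subset of $C^k(\T^d)$. If the assumptions hold for every $k$, the same is true in $C^\infty(\T^d)$.
\end{theorem}

The proof is in Appendix~\ref{app:generic}. A narrow bump plays there the role of the edge. The average in~\eqref{eq:fixed} lowers the bump, and the noise term is too smooth to restore it.

\subsection{An example without inconsistency}

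These theorems cannot be extended to all templates. The next example contrasts with the isometric case, where a fixed point of the action is not recovered from a noise with full support~\cite{DATP}.

\begin{proposition}\label{prop:constant}
Assume that $t_0$ is constant, that $\E\epsilon=0$, and that $\|\epsilon\|_{C^1}$ has finite exponential moments of all orders. If $\lambda/\sigma^2$ is large enough, then $t_0$ is the unique Fr\'echet mean.
\end{proposition}

\begin{proof}
After an affine change of the grey levels, $t_0=0$ and $\sigma=1$. We take $\lambda\ge1$, and the constants below do not depend on $\lambda$. Let $m$ be a Fr\'echet mean, $r=|\hat\phi|$ and $X=\|\epsilon\|_{C^1}$. From $F(m)\le F(0)=\E\|\epsilon\|^2$ we get $\E(\|\hat\mu\|^2+r^2)\le C$. Some realisation satisfies the same bound, so $\|m\|\le C$ by (G2). Then $r\le C(1+X)/\sqrt\lambda$ by~\eqref{eq:apriori}. Moreover $\|J_{\hat\phi}\,\epsilon\circ\hat\phi-\epsilon\|\le Cre^{Cr}X$. By~\eqref{eq:adjoint} and Young's inequality,
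\begin{align*}
0\geq F(m)-F(0)&=\E\left(\|\hat\mu\|^2-2\psh{m}{J_{\hat\phi}\,\epsilon\circ\hat\phi-\epsilon}+\lambda r^2\right)\\
&\geq\|m\|^2\,\E\left(e^{-Cr}-Ce^{Cr}X^2/\lambda\right).
\end{align*}
By the bound on $r$ and dominated convergence, the last expectation is positive for large $\lambda$. Hence $m=0$.
\end{proof}

\section{Inconsistency for any template when the weight is below a threshold}
\label{sec:weak}

From now on $d\geq2$, and $[-\frac12,\frac12)^d$ is divided into $N^d$ equal cubic pixels, with $N\ge2$. We observe
\begin{equation}\label{eq:pixel}
Y=\bar\mu+\sigma\epsilon .
\end{equation}
On each pixel, $\bar\mu$ is the average of $\mu=\Phi\cdot t_0$ and $\epsilon$ is a standard Gaussian variable. These variables are independent of each other and of $\Phi$, and $\E\|\epsilon\|^2=1$. Adding $|\phi|^2/2$ to the Gaussian data term $N^d\|\phi\cdot m-Y\|^2/(2\sigma^2)$ amounts to choosing $\lambda=\sigma^2N^{-d}$. We call this the likelihood weight.

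In this section $V$ has finite order, and constants depend only on $V$ and $d$.

\subsection{Presence of inconsistency}

Let $\Delta=\frac12(\esssup t_0-\essinf t_0)$, let $\xi$ be a standard Gaussian variable, and put
\[
B^2=\E\,\dist(Y,[t_0])^2,\qquad b^2=\E(\sigma|\xi|-\Delta)_+^2 .
\]
Thus $B$ is the error made by one raw observation. The number $b$ is positive and does not depend on $N$.

\begin{theorem}\label{th:weak}
There are constants $c,C_0$ with the following property. Let $\|t_0\|_\infty\le1$, let $\sigma$, $\lambda$, $N$ and the law of $\Phi$ be arbitrary, and set
\[
\Lambda=C_0\sqrt\lambda\,\log\Big(N+\frac{1+\sigma^2}{\lambda}\Big).
\]
Then $B\geq b$, and every Fr\'echet mean $m$ satisfies
\[
\E\|\hat\mu-Y\|^2\le F(m)\le\Lambda^2\qquad\text{and}\qquad|CB-B|\le\Lambda .
\]
In particular the estimation is inconsistent if $\Lambda<b$. If $\Lambda\le c\sigma$, then
\[
d_\infty([m],[t_0])\geq\sigma\sqrt{\log(\sigma/\Lambda)}-\Delta .
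\]
\end{theorem}

For fixed $\sigma$, we have $\Lambda\to0$ as soon as $\lambda\log^2N\to0$. This includes the likelihood weight, and every weight which decreases as a power of $N$. The uniform quotient distance between the atlas and the template then tends to infinity, however small $\sigma$ is.

\subsection{Moving all the pixels at a logarithmic cost}

For $\delta\in(0,\frac14]$, the \emph{core} of a pixel is the set of its points at distance at least $\delta/N$ from its boundary. The complement of the cores has measure at most $2d\delta$. In this subsection distances on $\T^d$ are taken in the maximum norm.

\begin{theorem}\label{th:geometry}
Assign to each pixel $p$ an arbitrary point $z_p\in\T^d$. There is $\psi\in G$ with
\[
|\psi|\le C\log(N/\delta)
\]
which sends the core of each pixel $p$ into the ball of centre $z_p$ and radius $\delta$.
\end{theorem}

The key is that the cost of a shear is only logarithmic in its $C^l$ norm.

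\begin{lemma}\label{lem:write}
Let $1\le j\le d$, $0<\eta\le\frac12$ and $K\geq2$. Let $g$ be a smooth function on $\T^d$ which does not depend on $x_j$, with $|g|\le\frac18$ and $\|g\|_{C^l}\le K$. There is $W\in G$ with $|W|\le C\log(K/\eta)$ which changes only the coordinate $x_j$, and which replaces it by $g(x)+\eta x_j$ whenever $|x_j|\le\frac14$.
\end{lemma}

\begin{proof}
Fix a smooth, odd and $1$-periodic function $\chi$, positive on $(0,\frac12)$, with $\chi(s)=s$ on $[0,\frac14]$ and $\chi(s)=\frac12-s$ near $\frac12$. Let $h_t$ be the flow of $-\chi$ on the circle, and let $S_t$ apply $h_t$ to the coordinate $x_j$. Then $|S_t|\le C|t|$, and $h_t(s)=e^{-t}s$ for $|s|\le\frac14$ and $t\ge0$.

Take $t=\log K$. Since $g$ does not depend on $x_j$, the shear $U(x)=x+e^{-t}g(x)e_j$ is the flow at time $1$ of the field $e^{-t}ge_j$. Hence $|U|\le C$. Set
\[
W=S_{-t}\circ U\circ S_{t+\log(1/\eta)} .
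\]
The bound on $|W|$ follows from (G1). If $|x_j|\le\frac14$, this coordinate becomes successively $e^{-t}\eta x_j$, $e^{-t}(g+\eta x_j)$ and $g+\eta x_j$. The last step uses $|g+\eta x_j|\le\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geometry}]
Put $Q=N/\delta$. We call a finite family of sets \emph{separated} if their mutual distances are at least $Q^{-C}$. Suppose that a value in $[-\frac18,\frac18]$ is prescribed on each set of a separated family. Extend these values to disjoint neighbourhoods, put $0$ elsewhere, and mollify. This gives a smooth $g$ with the prescribed values, with $|g|\le\frac18$ and $\|g\|_{C^l}\le Q^C$. If $\eta\geq Q^{-C}$, the corresponding map of Lemma~\ref{lem:write} costs at most $C\log Q$. We shall use $d+1$ such maps.

\emph{Step 1: contraction.} The cores lie in $I^d$, where $I=[-\frac12+Q^{-2},\frac12-Q^{-2}]$. We move each $z_p$ by at most $\delta/2$, so that these points lie in $I^d$ and their second coordinates are at least $\delta/(8N^d)$ apart. This can be done one point at a time, because each coordinate may be chosen in an interval of length at least $\delta/4$.

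The fixed point $\frac12$ of $h_t$ is exponentially repelling. Hence $h_T(I)\subset[-\frac18,\frac18]$ for some $T\le C\log Q$. Let $H$ apply $h_T$ to every coordinate. Then $|H|\le C\log Q$, and $H$ and $H^{-1}$ are $Q^C$-Lipschitz. The core of $p=(p_1,\dots,p_d)$ is sent to a box $I_{p_1}\times\dots\times I_{p_d}$, where $I_1,\dots,I_N$ are separated intervals in $[-\frac18,\frac18]$. The points $a_p=H(z_p)$ lie in $[-\frac18,\frac18]^d$ and have separated second coordinates.

\emph{Step 2: the first coordinate identifies the pixel.} Number the rows $(p_2,\dots,p_d)$ by $q\in\{0,\dots,N^{d-1}-1\}$, and put $\eta_1=1/(8N^{d-1})$. Apply Lemma~\ref{lem:write} with $j=1$, $\eta=\eta_1$, and $g=q\eta_1$ when $(x_2,\dots,x_d)\in I_{p_2}\times\dots\times I_{p_d}$. On the image of the core of $p$, the first coordinate now lies in $K_p=\eta_1(q+I_{p_1})$. The $N^d$ intervals $K_p$ are separated and contained in $[-\frac18,\frac18]$.

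\emph{Step 3: writing the destination.} Choose $\eta=Q^{-C}$ smaller than a third of the gaps between the numbers $a_{p,2}$, and such that $\eta\,\mathrm{Lip}(H^{-1})<\delta/2$. For $j=2,\dots,d$, apply Lemma~\ref{lem:write} with a function of $x_1$ which equals $a_{p,j}$ on $K_p$. The coordinate $x_j$ is then within $\eta$ of $a_{p,j}$. Apply the lemma once more, with $j=1$ and a function of $x_2$ which equals $a_{p,1}$ on $[a_{p,2}-\eta,a_{p,2}+\eta]$. The image of the core of $p$ is now within $\eta$ of $a_p$.

Finally we apply $H^{-1}$. The composition $\psi$ of all these maps has the required properties.
\end{proof}

\subsection{The variance only sees the range of the image}

For a Lipschitz image $m$, let
\[
T(m)^2=\E\int\dist\big(Y(x),[\min m,\max m]\big)^2dx .
\]

\begin{proposition}\label{prop:range}
Let $Y$ be any random image which is constant on each pixel, with $\E\|Y\|^2<\infty$. If $m$ is $L$-Lipschitz with $L>0$, then
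\[
T(m)\le\sqrt{F(m)}\le T(m)+C\sqrt\lambda\,\log(N+L^2/\lambda).
\]
\end{proposition}

\begin{proof}
The lower bound holds because $\phi\cdot m$ has the same range as $m$. For the upper bound, let $y$ be a value of $Y$, and let $y'$ be its pointwise projection on $[\min m,\max m]$. For each pixel $p$, choose $z_p$ such that $m(z_p)$ is the value of $y'$ on $p$. Take $\psi$ from Theorem~\ref{th:geometry}. Then $|m\circ\psi-y'|$ is at most $CL\delta$ on the cores and at most $CL$ elsewhere. With $\phi=\psi^{-1}$ in~\eqref{eq:F} we get
\[
\rho(m,y)\le\|y-y'\|+CL\sqrt\delta+C\sqrt\lambda\,\log(N/\delta).
\]
Choose $\delta=\min(\frac14,\lambda/L^2)$ and apply Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
For $s\ge0$, the function $a\mapsto\E\dist(a+\sigma\xi,[-s,s])^2$ is even and convex, hence minimal at $0$. Conditioning on $\Phi$, we obtain for every interval $I$ of length $2s$
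\begin{equation}\label{eq:interval}
\E\int\dist(Y(x),I)^2dx\geq\E(\sigma|\xi|-s)_+^2 .
\end{equation}
All elements of $[t_0]$ take their values in one interval of length $2\Delta$. So $B\geq b$.

Consider the image $m_0(x)=(1+\sigma^2/\sqrt\lambda)\sin(2\pi x_1)$. Since $|\bar\mu|\le1$ and $(u-a)_+\le u^2/a$ for $a>0$,
\[
T(m_0)^2\le\E\big(\sigma|\xi|-\sigma^2/\sqrt\lambda\big)_+^2\le3\lambda .
\]
Proposition~\ref{prop:range} gives $F(m)\le F(m_0)\le\Lambda^2$ for a suitable $C_0$. The distance to $[t_0]$ is $1$-Lipschitz, so $|CB-B|^2\le\E\|\hat\mu-Y\|^2\le F(m)\le\Lambda^2$.

Suppose finally that $d_\infty([m],[t_0])<u$, and put $s=(\Delta+u)/\sigma$. Then $m$ and all its deformations take their values in one interval of length $2\sigma s$. By~\eqref{eq:interval},
\[
\Lambda^2\geq\sigma^2\,\E(|\xi|-s)_+^2\geq c\,\sigma^2e^{-s^2}
\]
for a numerical constant $c\in(0,1)$. If $\Lambda\le c\sigma$, this gives $s^2\geq\log(\sigma/\Lambda)$.
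\end{proof}

\begin{remark}
Let $\lambda\log^2N\to0$, and take any non-constant Lipschitz picture, unrelated to the data. Centre it and increase its contrast until $T\le b/2$ for all $N$. By Proposition~\ref{prop:range}, its variance is eventually smaller than $b^2$, whereas $F\geq b^2$ on all of $[t_0]$. The criterion prefers this picture to every deformation of the true template.
\end{remark}

\subsection{Empirical Fr\'echet mean}

Let $Y_1,\dots,Y_n$ be independent copies of $Y$. Let $m_n$ be a measurable minimiser of $F_n(m)=\frac1n\sum_i\rho(m,Y_i)^2$, and let $\hat\mu_i$ be $m_n$ optimally registered to $Y_i$.

\begin{proposition}
In the setting of Theorem~\ref{th:weak}, for every $n\geq1$,
\[
\Big|\Big(\E\,\frac1n\sum_{i=1}^n\dist(\hat\mu_i,[t_0])^2\Big)^{1/2}-B\Big|\le\Lambda .
\]
\end{proposition}

\begin{proof}
We have $\E\frac1n\sum_i\|\hat\mu_i-Y_i\|^2\le\E F_n(m_0)=F(m_0)\le\Lambda^2$. Minkowski's inequality concludes as above.
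\end{proof}

\section{Size of the consistency bias and choice of the weight}
\label{sec:bias}

We keep the model~\eqref{eq:pixel} and fix $\sigma>0$ and $R>0$. A model is \emph{admissible} if $\|t_0\|_\infty\le1$, the total variation of $t_0$ is at most $1$, and $|\Phi|\le R$ almost surely. Constants may now depend on $V$, $d$, $\sigma$ and $R$, but not on $N$ or $\lambda$. In an admissible model the total variation of $\mu$ is bounded. The Poincar\'e inequality on each pixel then gives
\begin{equation}\label{eq:disc}
\|\mu-\bar\mu\|^2\le2\|\mu-\bar\mu\|_{L^1}\le C/N .
\end{equation}

Both bounds on the bias rely on a converse to Theorem~\ref{th:geometry}: below a critical radius, no deformation of a given image is correlated with the noise. It is proved in Appendix~\ref{app:noise}.

\begin{lemma}\label{lem:noise}
Let $\kappa=\alpha/8$ and $r_N=c_0\log N$, where $c_0>0$ is a small constant depending only on $V$ and $d$. For every $m\in M$ there is a random variable $Z\geq0$ such that $\E Z^2\le CN^{-2\kappa}$, $\|\epsilon\|\le1+Z$, and
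\[
|\psh{\epsilon}{\phi\cdot m}|\le Z\,\|\phi\cdot m\|\qquad\text{for all }\phi\in G_{r_N}.
\]
The constant $C$ does not depend on $m$. If $V$ is analytic, the same holds with $r_N=N^{1/3}$.
\end{lemma}

\subsection{Upper bound of the consistency bias}

\begin{theorem}\label{th:upper}
Let $N$ be large enough and $\lambda\geq4\sigma^2/r_N^2$. In every admissible model, every Fr\'echet mean $m$ satisfies
\begin{equation}\label{eq:upper}
CB^2\le\E\|\hat\mu-\mu\|^2\le C(\lambda+N^{-\kappa}).
\end{equation}
If moreover $\lambda\geq N^{-\kappa}$, then $\|m-\psi\cdot t_0\|\le C\sqrt\lambda$ for some $\psi$ with $|\psi|\le C$.

If the infimum in~\eqref{eq:F} is restricted to $G_R$, then~\eqref{eq:upper} holds for every $\lambda>0$.
\end{theorem}

\begin{proof}
Put $X=\|\hat\mu-\bar\mu\|$, and let $A$ be the event $|\hat\phi|>r_N$. Registering $t_0$ with $\Phi$ gives $F(t_0)\le\sigma^2+\lambda R^2+C/N$. We expand the square in $F(m)\le F(t_0)$ and get
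\begin{equation}\label{eq:basic}
\E X^2+\lambda\E|\hat\phi|^2\le\lambda R^2+C/N+2\sigma\,\E\psh{\epsilon}{\hat\mu-\bar\mu}.
\end{equation}
Outside $A$ we use Lemma~\ref{lem:noise} and $\|\hat\mu\|\le X+1$. On $A$ we use the Cauchy-Schwarz inequality. This yields
\[
\psh{\epsilon}{\hat\mu-\bar\mu}\le X\one_A+XZ+Z+|\psh{\epsilon}{\bar\mu}| .
\]
By independence, $\E|\psh{\epsilon}{\bar\mu}|\le N^{-d/2}$. We also have $2\sigma XZ\le X^2/4+4\sigma^2Z^2$ and
\[
2\sigma X\one_A\le\frac{X^2}2+\frac{2\sigma^2|\hat\phi|^2}{r_N^2}\le\frac{X^2}2+\frac\lambda2|\hat\phi|^2 .
\]
We insert these bounds in~\eqref{eq:basic} and use~\eqref{eq:disc}:
\[
\E\left(\|\hat\mu-\mu\|^2+\lambda|\hat\phi|^2\right)\le C(\lambda+N^{-\kappa}).
\]
This proves~\eqref{eq:upper}. If $\lambda\geq N^{-\kappa}$, some realisation satisfies $|\hat\phi|\le C$ and $\|\hat\mu-\mu\|\le C\sqrt\lambda$. By (G1) and (G2), $\psi=\hat\phi^{-1}\Phi$ is then suitable. Finally, if registrations are restricted to $G_R$ and $r_N\geq R$, then $A$ is empty and the condition on $\lambda$ is not used.
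\end{proof}

With a Gaussian kernel, or with registrations restricted to $G_R$, the choice $\lambda=N^{-\kappa}$ therefore gives $CB\le CN^{-\kappa/2}$.

\subsection{Lower bound of the consistency bias}

A weight which is large enough to keep the noise out also prevents the registration of structures of low contrast.

\begin{theorem}\label{th:lower}
For every $c_1>0$ there is $c>0$ with the following property. If $N$ is large enough and $\lambda\geq c_1/\log^2N$, there is an admissible model in which every Fr\'echet mean satisfies $CB\geq c\min(1,\sqrt\lambda)$.
\end{theorem}

\begin{proof}
Fix an integer $q$ such that the translation by $e_1/(2q)$ belongs to $G_R$. Let $\Phi$ be this translation or the identity, each with probability $\frac12$. Put
\[
u(x)=\operatorname{sign}\sin(2\pi qx_1),\qquad t_0=au,\qquad a=\gamma\min(1,\sqrt\lambda),
\]
where $\gamma\in(0,1)$ is small enough for the model to be admissible. Then $\mu=sau$, where $s$ is a uniform random sign. The constants below do not depend on $\gamma$.

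Suppose that a Fr\'echet mean $m$ has $CB\le\gamma a$. Put $X=\dist(\hat\mu,[t_0])$ and $r^2=\E|\hat\phi|^2$. Every element of $[t_0]$ takes the values $\pm a$, so it has norm $a$. Hence
\[
\big|\|\hat\mu\|-a\big|\le X,\qquad\E X^2\le\gamma^2a^2,\qquad(1-\gamma)^2a^2\le\E\|\hat\mu\|^2\le4a^2 .
\]
In particular $m\neq0$. The inequality $F(m)\le F(0)=\E\|Y\|^2$ gives
\begin{equation}\label{eq:zero}
(1-\gamma)^2a^2+\lambda r^2\le2\,\E\psh{\hat\mu}{\bar\mu}+2\sigma\,\E\psh{\hat\mu}{\epsilon}.
\end{equation}
We show that both terms on the right are small compared with $S=a^2+\lambda r^2$.

For the first one, let $\beta(\phi)=\psh{\phi\cdot m}{u}/\|\phi\cdot m\|\in[-1,1]$. If $|\phi|\le1$, then $\|J_\phi-1\|_\infty\le C|\phi|$ and $\|u\circ\phi-u\|^2\le C|\phi|$. By~\eqref{eq:adjoint} we get $|\beta(\phi)-\beta(\id)|\le C|\phi|^{1/2}$, and this bound is trivial if $|\phi|>1$. Since $\E s=0$,
\[
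\E\psh{\hat\mu}{\mu}=a\,\E\big(s\|\hat\mu\|\beta(\hat\phi)\big)\le a^2\,\E\big(s\beta(\hat\phi)\big)+a\,\E X\le Ca^2\sqrt r+\gamma a^2 .
\]
Now $a\le\gamma\sqrt\lambda$ gives $a^2\sqrt r\le\sqrt\gamma\,a^{3/2}(\sqrt\lambda\,r)^{1/2}\le\sqrt\gamma\,S$. Moreover $\|\mu-\bar\mu\|\le CaN^{-1/2}$. So $\E\psh{\hat\mu}{\bar\mu}\le C\sqrt\gamma\,S$ for large $N$.

For the second term we use Lemma~\ref{lem:noise} with $r_N=c_0\log N$. The event $A=\{|\hat\phi|>r_N\}$ has probability at most $r^2/r_N^2\le C\lambda r^2$. Therefore
\[
\E\psh{\hat\mu}{\epsilon}\le\E\big(\|\hat\mu\|Z\big)+\E\big((a+X)\one_A\big)\le CaN^{-\kappa}+Ca\lambda r^2+C\gamma a\sqrt\lambda\,r .
\]
Since $c\gamma/\log N\le a\le\gamma$, this is at most $C\gamma S$ once $N$ exceeds a bound which depends on $\gamma$ but not on $\lambda$.

Thus~\eqref{eq:zero} implies $(1-\gamma)^2S\le C\sqrt\gamma\,S$. This is false for small $\gamma$. For such a $\gamma$ we conclude that $CB>\gamma^2\min(1,\sqrt\lambda)$.
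\end{proof}

\subsection{The best weight}

Let $\mathcal B_N(\lambda)$ be the supremum of $CB$ over all admissible models and all their Fr\'echet means. We write $f\asymp g$ when $cg\le f\le Cg$.

\begin{theorem}\label{th:best}
Let $V$ have finite order. There are $c_\star,C_\star>0$, depending only on $V$ and $d$, such that for $N$ large enough
\begin{align*}
&\sigma/2\le\mathcal B_N(\lambda)\le2\sigma&&\text{if }\lambda\le c_\star\sigma^2/\log^2N,\\
&\mathcal B_N(\lambda)\asymp\min(1,\sqrt\lambda)&&\text{if }\lambda\geq C_\star\sigma^2/\log^2N .
\end{align*}
Moreover
\[
\inf_{\lambda>0}\mathcal B_N(\lambda)\asymp\frac1{\log N}.
\]
\end{theorem}

\begin{proof}
In the first range, $\Lambda\le C_0\sqrt{c_\star}\,\sigma+C_0\sqrt\lambda\log(1+(1+\sigma^2)/\lambda)$. This is at most $\sigma/2$ if $c_\star$ is small and $N$ is large. We have $B=\sigma$ when $t_0=0$, and $B\le\sigma+CN^{-1/2}$ in every admissible model by~\eqref{eq:disc}. Theorem~\ref{th:weak} gives the first line.

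Take $C_\star=4/c_0^2$. In the second line, the lower bound is Theorem~\ref{th:lower}. The upper bound follows from Theorem~\ref{th:upper} if $\lambda\le1$, and from $F(m)\le F(0)\le1+\sigma^2$ if $\lambda>1$.

The choice $\lambda=C_\star\sigma^2/\log^2N$ gives the upper bound on the infimum. The lower bound follows from the first line and from Theorem~\ref{th:lower} with $c_1=c_\star\sigma^2$, which together cover all $\lambda>0$.
\end{proof}

\section{Conclusion and discussion}

The inconsistency found in~\cite{DATP} for isometric actions persists for the regularised diffeomorphic atlas, at every noise level. Its size depends strongly on the kernel, as Table~\ref{tab} shows. With a Sobolev metric, the squared geodesic distance is a poor protection against overfitting, and raising the order of the metric only changes the constants. A hard bound on the deformations, or a Gaussian kernel, replaces the logarithmic rate by a polynomial one.

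\begin{table}[!ht]
\centering
\caption{Worst-case bias $\mathcal B_N(\lambda)$ for $d\geq2$, fixed $\sigma$ and large $N$ (Theorems~\ref{th:upper} to~\ref{th:best}).}
\label{tab}
\begin{tabular}{|p{3cm}|p{3.3cm}|p{4.3cm}|}
\hline
Weight & Sobolev metric & Gaussian kernel\\ \hline
$\lambda\le c_\star\sigma^2/\log^2N$ & between $\sigma/2$ and $2\sigma$ & at most $C(\lambda+N^{-\kappa})^{1/2}$, provided $\lambda\geq4\sigma^2N^{-2/3}$\\ \hline
$\lambda\geq C_\star\sigma^2/\log^2N$ & $\asymp\min(1,\sqrt\lambda)$ & $\asymp\min(1,\sqrt\lambda)$\\ \hline
best $\lambda$ & $\asymp1/\log N$ & at most $CN^{-\kappa/2}$\\ \hline
\end{tabular}
\end{table}

Some points remain open. Section~\ref{sec:weak} concerns global minimisers, and a descent algorithm may never find the deformations of Theorem~\ref{th:geometry}. If such an algorithm behaves well below the threshold, this must be explained by its initialisation, its discretisation or its stopping rule. We have not optimised the exponent $\kappa$, and we do not know the size of the bias for a Gaussian kernel with the likelihood weight. Finally, our construction needs two coordinates, so the size of the bias for signals ($d=1$) is a separate question.

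\appendix

\section{Proof of Lemma~\ref{lem:exist}: existence of minimisers}
\label{app:exist}

Let $\phi_i\to\phi$ in $C^1$ within some $G_r$. By~\eqref{eq:adjoint}, $\phi_i\cdot m_i$ converges weakly to $\phi\cdot m$ if $m_i$ converges weakly to $m$, and strongly if $m_i$ converges strongly. By (G3), $|\cdot|$ is lower semicontinuous and has compact sublevel sets. It follows that the infimum in~\eqref{eq:F} is attained, and that $\rho(\cdot,y)$ is weakly sequentially lower semicontinuous.

Let $\phi_i$ be optimal for $(m_i,y_i)\to(m,y)$. By~\eqref{eq:apriori} and (G3), a subsequence converges in $C^1$. Its limit is optimal, as we see by passing to the limit in the comparison with any fixed element of $G$. For fixed $m$, the set of optimal registrations is thus compact and upper semicontinuous in $y$. The Kuratowski and Ryll-Nardzewski theorem provides a Borel selection.

Since $\|\phi\cdot m\|\geq e^{-C|\phi|}\|m\|$, we have $\rho(m,y)\to\infty$ as $\|m\|\to\infty$, for each $y$. By Fatou's lemma, $F$ is coercive and weakly sequentially lower semicontinuous. As $F(0)<\infty$, it attains its minimum. \qed

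\section{Proof of Theorem~\ref{th:generic}: generic templates}
\label{app:generic}

We first show that the noise can move any non-critical point of a smooth atlas.

\begin{lemma}\label{lem:move}
Let $m\in C^1(\T^d)$ and $\nabla m(x)\neq0$. For every $z\in\T^d$ there is $y\in M$ such that every optimal registration $\phi$ of $m$ to $y$ satisfies $\phi(x)\neq z$.
\end{lemma}

\begin{proof}
If $z\neq x$, take $y=m$, for which the only optimal registration is $\id$. Suppose that $z=x$. Define $A:V\to M$ by $Av=\nabla m\cdot v$. For $g\in M$, the function $q(v)=\|Av+g\|^2+\lambda\|v\|_V^2$ has the minimiser $v_g=-A^*(AA^*+\lambda)^{-1}g$. As $g$ varies, $v_g$ describes the range of $A^*$, which is dense in $(\ker A)^\perp$. The continuous linear form $v\mapsto\nabla m(x)\cdot v(x)$ vanishes on $\ker A$, but not on all constant fields. So we can choose $g$ with $v_g(x)\neq0$.

Let $\phi_h$ be any optimal registration of $m$ to $m+hg$. By~\eqref{eq:apriori}, $|\phi_h|\le Ch$. Let $hv_h$ be the time average of a minimising velocity of $\phi_h$. Then $h\|v_h\|_V\le|\phi_h|$ and $\phi_h^{\pm1}=\id\pm hv_h+O(h^2)$ uniformly. Hence $\rho(m,m+hg)^2\geq h^2(q(v_h)-o(1))$. The flow of $hv_g$ gives $\rho(m,m+hg)^2\le h^2(q(v_g)+o(1))$. Since $q(v_h)-q(v_g)\geq\lambda\|v_h-v_g\|_V^2$, we obtain $\phi_h(x)=x+hv_g(x)+o(h)$, uniformly over the optimal registrations. So $y=m+hg$ is suitable for small $h$.
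\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Write $F_t$ for the variance when the template is $t$. For an integer $R$, let $\mathcal C_R$ be the set of $t\in C^k$ such that $\psi\cdot t$ minimises $F_t$ for some $\psi\in G_R$. By Baire's theorem, it is enough to show that $\mathcal C_R$ is closed and has empty interior. It is closed by (G3) and by the inequality
\[
\big|\sqrt{F_t(m)}-\sqrt{F_{t'}(m')}\big|\le\|t-t'\|_\infty+\|m-m'\|_\infty .
\]

Let $t$ be smooth and non-constant, and choose $x_0$ with $\nabla t(x_0)\neq0$. Let $f$ be a smooth function supported in the unit ball, with $0\le f\le f(0)=1$. For small $h$ put
\[
f_h(x)=f\Big(\frac{x-x_0}h\Big),\qquad\eta=h^{k+1/2},\qquad t_h=t+\eta f_h .
\]
Then $t_h\to t$ in $C^k$. We claim that $t_h\notin\mathcal C_R$ for small $h$. This proves the theorem in $C^k$. It also proves it in $C^\infty$, since $t_h$ is smooth and $k$ is then arbitrary.

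Suppose on the contrary that, along a sequence $h\to0$, the image $m_h=\psi_h\cdot t_h$ minimises $F_{t_h}$ for some $\psi_h\in G_R$. We may assume that $\psi_h\to\psi$ in $C^1$. Let $\hat\phi_h$ register $m_h$ to $Y_h=\Phi\cdot t_h+\sigma\epsilon$. Let $w_h$ be the weight of Lemma~\ref{lem:fixed} composed with $\psi_h$, and let $\theta_h=\Phi^{-1}\hat\phi_h\psi_h$. We compose~\eqref{eq:fixed} with $\psi_h$. All terms are continuous, so that everywhere
\[
u_h:=\eta\big(f_h-\E(w_h\,f_h\circ\theta_h)\big)=\E(w_h\,t\circ\theta_h)+\sigma\,\E(w_h\,\epsilon\circ\hat\phi_h\psi_h)-t .
\]
The first expression gives $\|u_h\|_\infty\le\eta$. We have $|\hat\phi_h|\le C(1+\|\epsilon\|_\infty)$ uniformly in $h$. By (G2) in $C^{k+2}$ and the moment assumptions, the second expression gives $\|u_h\|_{C^{k+1}}\le C$. By interpolation, $\|\nabla u_h\|_\infty\le C\eta^{k/(k+1)}$.

On the other hand, $u_h\le0$ at distance $h$ from $x_0$, and $u_h(x_0)\geq\eta p_h$, where
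\[
p_h=\E\big(w_h(x_0)\one_{\{|\theta_h(x_0)-x_0|>h\}}\big).
\]
Hence $\eta p_h\le Ch\,\eta^{k/(k+1)}$, that is, $p_h\le Ch^{1/(2k+2)}$. So $p_h\to0$.

Now let $m=\psi\cdot t$, $x=\psi(x_0)$ and $Y=\Phi\cdot t+\sigma\epsilon$. Let $U$ be the set of pairs $(z,y)$ such that no optimal registration of $m$ to $y$ sends $x$ to $z$. It is open by Lemma~\ref{lem:exist}, and its section at each $z$ is non-empty by Lemma~\ref{lem:move}. By (N) and independence, the event $(\Phi(x_0),Y)\in U$ has positive probability. Since $m_h\to m$ and $Y_h\to Y$, Lemma~\ref{lem:exist} shows that on this event $x_0$ is not a limit point of $\theta_h(x_0)$. Moreover $w_h(x_0)\geq ce^{-C\|\epsilon\|_\infty}$. Fatou's lemma gives $\liminf p_h>0$, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem:noise}: correlation with the noise}
\label{app:noise}

Constants depend here only on $V$ and $d$. Let $r\geq1$ and $0<\tau\le\frac12$. Let $\mathcal H(r,\tau)$ be the logarithm of the least cardinality of a subset of $G_r$ which is $\tau$-dense for the uniform norm of the displacements.

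\emph{Covering numbers.} In the uniform norm, the logarithm of the $\tau$-covering number of a ball of radius $K\ge1$ in $C^{1,\alpha}(\T^d)$ is at most $C(K/\tau)^{d/(1+\alpha)}$~\cite{KT}. With (G2) this gives
\begin{equation}\label{eq:H1}
\mathcal H(r,\tau)\le e^{Cr}\tau^{-d/(1+\alpha)} .
\end{equation}
Suppose that $V$ is analytic. Cut a minimising path into at most $Cr$ pieces, so short that complex trajectories starting in the strip of half width stay in the strip of three-quarter width. The displacement of each piece is then periodic, holomorphic and uniformly bounded on the strip of half width. Its Fourier coefficients decay exponentially. By truncating and rounding them, we cover the set of pieces to accuracy $\tau'$ with $\exp(C\log^{d+1}(1/\tau'))$ elements, which we may take in this set. The pieces are uniformly Lipschitz, so composition multiplies the error by at most $e^{Cr}$. Hence
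\begin{equation}\label{eq:H2}
\mathcal H(r,\tau)\le Cr\big(r+\log(1/\tau)\big)^{d+1}.
\end{equation}

\emph{Reduction to a finite set.} We may assume that $\|m\|=1$. By~\eqref{eq:adjoint},
\[
\beta(\phi):=\frac{\psh{\epsilon}{\phi\cdot m}}{\|\phi\cdot m\|}=\frac{\psh{J_\phi\,\epsilon\circ\phi}{m}}{(\int J_\phi m^2)^{1/2}} .
\]
Let $\phi,\phi'\in G_r$ be $\tau$-close. Interpolation between $C^0$ and $C^{1,\alpha}$ gives $\|J_\phi-J_{\phi'}\|_\infty\le e^{Cr}\tau^{\alpha/2}$. If $\phi(x)$ and $\phi'(x)$ lie in different pixels, both are within $\tau$ of the boundary of a pixel. The integral of $\epsilon^2$ over this neighbourhood of the grid is at most $2dN\tau\|\epsilon\|^2$. Hence $\|\epsilon\circ\phi-\epsilon\circ\phi'\|\le e^{Cr}\sqrt{N\tau}\,\|\epsilon\|$, and
\[
|\beta(\phi)-\beta(\phi')|\le e^{Cr}\big(\tau^{\alpha/2}+\sqrt{N\tau}\big)\|\epsilon\| .
\]
Take $\tau=e^{-C_1r}N^{-1-\alpha/2}$ with $C_1$ large. The right-hand side is then at most $N^{-\alpha/4}\|\epsilon\|$.

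\emph{Conclusion.} For fixed $\phi$, the variable $\beta(\phi)$ is centred Gaussian with variance at most $N^{-d}$. The Gaussian maximal inequality on a $\tau$-dense set gives
\[
\E\sup_{G_r}\beta^2\le CN^{-\alpha/2}+CN^{-d}\big(1+\mathcal H(r,\tau)\big).
\]
Since $d\geq2$, the bound~\eqref{eq:H1} is at most $e^{Cr}N^{d-\alpha/2}$. This is at most $CN^{d-\alpha/4}$ for $r=\max(1,c_0\log N)$ with $c_0$ small. For $r=N^{1/3}$, the bound~\eqref{eq:H2} is at most $CN^{(d+2)/3}\le CN^{d-2/3}$. In both cases $\E\sup_{G_{r_N}}\beta^2\le CN^{-2\kappa}$. Finally $\E(\|\epsilon\|-1)_+^2\le\E(\|\epsilon\|^2-1)^2=2N^{-d}$. So $Z=\sup_{G_{r_N}}|\beta|+(\|\epsilon\|-1)_+$ has the required properties. \qed

\end{document}
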